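\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof that simple cubic graphs\\ have normal $7$-edge-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge-coloring of a cubic graph is normal if the two ends of every edge together see either three or five colors. Mazzuoccolo and Mkrtchyan proved that every simple cubic graph, with or without bridges, has a normal edge-coloring with at most seven colors, and that seven cannot be lowered. We give a short proof of this theorem which assumes nothing beyond Menger's theorem. It combines a version of Seymour's $6$-flow argument with the observation that a minimal vertex set left by at most two edges can always be colored last.
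\end{abstract}

\section{Introduction}\label{sec:intro}

Jaeger's Petersen Coloring Conjecture \cite{Jaeger1988} is equivalent to the assertion that every bridgeless cubic graph has a normal edge-coloring with five colors \cite{Jaeger1985} (see Definition~\ref{def:normal}). The conjecture was disproved in 2026; see \cite{Putman}, and \cite{GJMMMU} for smaller counterexamples and the history. Seven colors do suffice for bridgeless cubic graphs, because a nowhere-zero $\mathbb{Z}_2^3$-flow, which exists by Jaeger's $8$-flow theorem \cite{Jaeger1979}, is a normal edge-coloring \cite{Bilkova} (see also \cite{HS}).

A graph with a bridge has no such flow. For arbitrary simple cubic graphs, Andersen's theorem on strong edge-colorings \cite{Andersen} gives the bound ten, which B\'{\i}lkov\'a \cite{Bilkova} reduced to nine. Mazzuoccolo and Mkrtchyan \cite{MM} then obtained the optimal bound seven. Theirs is the only proof we know of. It uses the $8$-flow theorem, disjoint spanning trees, and perfect matchings through a given edge. With these tools, two inductions over small edge-cuts produce flows with prescribed poor or rich edges. A case analysis of ladders of $2$-edge-cuts then handles blocks with one bridge, and further reductions handle the general case.

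Here we give a shorter proof, in which the graph is never modified and bridges need no separate treatment. Section~\ref{sec:aux} contains two lemmas. The first colors a vertex set all of whose non-empty subsets are left by at least three edges. The second only renames colors. In Section~\ref{sec:main} we use them to show that any normal coloring of the rest of the graph can be extended, after renaming, to a minimal set left by at most two edges. The theorem follows by induction.

Two ideas are borrowed. The induction in Lemma~\ref{lem:flow} is that of Seymour's $6$-flow theorem \cite{Seymour}, in the rooted form given by DeVos and Nurse \cite{DN}, with $\mathbb{Z}_2^2$ in place of $\mathbb{Z}_3$. From \cite{MM} we take the idea that two adjacent rich edges of a flow leave a spare color for the third edge at their common end. The savings come from two places. The two rich edges are obtained simply by choosing the first cycle in Seymour's induction, and Lemma~\ref{lem:rename} removes the need for ladders and for prescribed poor edges.

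We now fix the terminology. Graphs are finite and, except in Remark~\ref{rem:simple}, simple. For $Y\subseteq V(G)$, we write $G[Y]$ for the subgraph induced by $Y$ and $\partial(Y)$ for the set of edges with exactly one end in $Y$, and we put $d(Y)=|\partial(Y)|$. A \emph{coloring} is any assignment $c$ of colors to all edges of $G$, not necessarily proper. The set of colors on the edges at a vertex $v$ is denoted by $S_c(v)$.

\begin{definition}\label{def:poorrich}
Let $c$ be a coloring of a cubic graph, and let $uv$ be an edge with $|S_c(u)|=|S_c(v)|=3$. The edge $uv$ is \textbf{poor} if $S_c(u)=S_c(v)$, and \textbf{rich} if $S_c(u)\cap S_c(v)=\{c(uv)\}$.
\end{definition}

\begin{definition}\label{def:normal}
A coloring $c$ of a cubic graph $G$ is \textbf{normal on} $U\subseteq V(G)$ if $|S_c(v)|=3$ for all $v\in U$ and every edge of $G[U]$ is poor or rich. A \textbf{normal edge-coloring} is a coloring that is normal on $V(G)$. The least number of colors in a normal edge-coloring of $G$ is denoted by $\chi'_N(G)$.
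\end{definition}

\section{Some Auxiliary Results}\label{sec:aux}

Unless stated otherwise, the colors are the seven non-zero elements of the group $\mathbb{Z}_2^3$. Fix generators $x,y,z$ of this group, and split the colors into
\[
A=\{x,\ y,\ x+y\}\qquad\text{and}\qquad B=\{z,\ z+x,\ z+y,\ z+x+y\}.
\]
Three colors with sum zero are necessarily distinct, and we call such a triple a \emph{line}. Thus $A$ is a line, and every other line has the form $\{a,b,b+a\}$ with $a\in A$ and $b\in B$.

\begin{remark}\label{rem:lines}
Let $c$ be a coloring of a cubic graph.
\begin{enumerate}[(a)]
\item If $S_c(u)$ and $S_c(v)$ are lines and $uv$ is an edge, then $uv$ is poor or rich. Indeed, two lines with two common colors are equal.
\item If $S_c(v)$ is a line for every $v\in Y$, then the colors of the edges of $\partial(Y)$ sum to zero. This follows by adding up the lines, as each edge of $G[Y]$ is counted twice.
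\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:flow}
Let $G$ be a cubic graph, and let $W\subseteq V(G)$ be such that $d(Y)\geq 3$ for every non-empty $Y\subseteq W$. Then $G$ has a coloring $\phi$ such that
\begin{enumerate}[(a)]
\item $S_\phi(v)$ is a line for every $v\in W$;
\item every edge not in $G[W]$ has its color in $A$.
\end{enumerate}
If $d(W)=3$ and $w_1,w_2$ are distinct vertices of $W$, each with a neighbor outside $W$, then we may also require that
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $S_\phi(w_1)\neq A$ and $S_\phi(w_2)\neq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $W=\emptyset$, give every edge the color $x$. Otherwise, let $Y$ be a minimal non-empty subset of $W$ that is joined to $W\setminus Y$ by at most one edge; such a set exists since $W$ itself qualifies. Then $G[Y]$ is connected and bridgeless. For if $Y$ had a partition into two non-empty parts with at most one edge between them, then one of the parts would have no edge to $W\setminus Y$, and this part would contradict the minimality of $Y$.

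Since $d(Y)\geq3$, there are two distinct edges $f_1,f_2$ from $Y$ to $V(G)\setminus W$. If they have the same end in $Y$, let $C$ be this single vertex. Otherwise, by Menger's theorem, their ends in $Y$ are joined by two edge-disjoint paths in $G[Y]$. As $G$ is cubic, these paths form a cycle, which we call $C$.

Let $\phi$ be the coloring given by induction for $W\setminus V(C)$. By (b), every edge with an end in $V(C)$ has its color in $A$. Each element of the subgroup $A\cup\{0\}$ is a sum of two elements of $A$, possibly equal. We can therefore recolor $f_1$ and $f_2$ within $A$ so that the colors on $\partial(V(C))$ sum to zero.

If $C$ is a single vertex, its colors now form a line. If $C$ is a cycle $v_1\dots v_k$, let $a_i\in A$ be the color of the edge at $v_i$ that is not on $C$. Then $a_1+\dots+a_k=0$, because chords of $C$ are counted twice. Recolor the cycle by
\[
\phi(v_iv_{i+1})=z+a_1+\dots+a_i\in B\qquad(1\leq i\leq k,\ v_{k+1}=v_1).
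\]
Now $S_\phi(v_i)$ is a line different from $A$ for each $i$. In both cases no edge with an end in $W\setminus V(C)$ was recolored, and the only edges given a new color in $B$ lie in $G[W]$. Hence (a) and (b) hold.

Finally, suppose that $d(W)=3$. Then $Y=W$, since otherwise
\[
6\leq d(Y)+d(W\setminus Y)\leq d(W)+2=5.
\]
So we may choose $f_1$ at $w_1$ and $f_2$ at $w_2$. Then $C$ is a cycle through $w_1$ and $w_2$, which gives (c).
\end{proof}

The next lemma will match two colorings along a $2$-edge-cut. The permutation in it need not be an automorphism of $\mathbb{Z}_2^3$.

\begin{lemma}\label{lem:rename}
Let $S$ and $T$ be sets of three colors each, and let $\alpha\in S$, $\beta\in T$ and $t\in B$. Then there is a permutation $\pi$ of the seven colors such that
\begin{enumerate}[(a)]
\item $\pi(T)$ is a line and $\pi(\beta)=x+y$;
\item $\pi(S)$ contains both of $x,y$ or neither of them;
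\item $\pi(\alpha)\in\{x+y,\,t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S\cap T=\emptyset$, let $R=S\setminus\{\alpha\}$. Otherwise $|S\cup T|\leq5$, and we let $R$ consist of two colors outside $S\cup T$. In both cases $R$ avoids $T\cup\{\alpha\}$, and $R$ is either contained in $S$ or disjoint from $S$. Choose $\pi$ with
\[
\pi(R)=\{x,y\},\qquad \pi(\beta)=x+y,\qquad \pi(T\setminus\{\beta\})=\{z,\,z+x+y\}.
\]
Then (a) and (b) hold, and either $\pi(\alpha)=x+y$ or $\pi(\alpha)\in B$. In the latter case, follow $\pi$ by the permutation that fixes each color of $A$ and adds $\pi(\alpha)+t\in A\cup\{0\}$ to each color of $B$. This preserves (a) and (b), and the image of $\alpha$ becomes $t$.
\end{proof}

\section{The Main Result}\label{sec:main}

For completeness, we first recall the example from \cite{MM} showing that seven colors can be necessary. Let $K$ consist of two triangles $v_2v_4v_5$ and $v_3v_4v_5$ and a path $v_2v_1v_3$. It is a subgraph of a simple cubic graph: take two copies of $K$ and join their vertices of degree two.

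\begin{proposition}[\cite{MM}]\label{prop:sharp}
If a simple cubic graph $G$ contains $K$, then $\chi'_N(G)\geq7$.
\end{proposition}

\begin{proof}
Let $c$ be a normal edge-coloring of $G$ with any set of colors. If an edge of a triangle is poor, then its ends see all three colors of the triangle. The other two edges are then not rich, so they are poor as well. Hence, if one of the five edges in the two triangles of $K$ is poor, then all five are, and $c(v_1v_2)=c(v_4v_5)=c(v_1v_3)$, which is impossible. So these five edges are rich. Any two edges of $K$ are adjacent or are joined by one of these five. Therefore the seven edges of $K$ have distinct colors.
\end{proof}

We turn to the upper bound, which we prove in a form suited to induction.

\begin{theorem}\label{thm:partial}
Let $G$ be a simple cubic graph. For every $U\subseteq V(G)$, there is a coloring of $G$ by the non-zero elements of $\mathbb{Z}_2^3$ that is normal on $U$.
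\end{theorem}

\begin{proof}
We use induction on $|U|$. If $d(Y)\geq3$ for every non-empty $Y\subseteq U$, and in particular if $U=\emptyset$, we are done by Lemma~\ref{lem:flow} and Remark~\ref{rem:lines}(a). Otherwise, let $X$ be a minimal non-empty subset of $U$ with $d(X)\leq2$. By induction, there is a coloring $c$ that is normal on $U\setminus X$.

Choose $w\in X$, incident to an edge of $\partial(X)$ if there is one, and put $W=X\setminus\{w\}$. The set $W$ is non-empty because $d(\{w\})=3$. By the minimality of $X$, it satisfies the hypothesis of Lemma~\ref{lem:flow}.

\medskip
\noindent\emph{Case 1: $d(X)=0$.} Let $\phi$ be given by Lemma~\ref{lem:flow} for $W$. Since $\partial(W)=\partial(\{w\})$, Remark~\ref{rem:lines}(b) shows that $S_\phi(w)$ is a line too. So $\phi$ is normal on $X$. Use $\phi$ on the edges of $G[X]$ and $c$ on all other edges.

\medskip
\noindent\emph{Case 2: $d(X)>0$.} Let $k\geq1$ be the number of edges of $\partial(X)$ at $w$. Then
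\[
3\leq d(W)=d(X)+3-2k\leq 5-2k,
\]
so $k=1$, $d(X)=2$ and $d(W)=3$. Thus we can write
\[
\partial(X)=\{ww',\,uu'\},\qquad \partial(W)=\{ww_1,\,ww_2,\,uu'\},
\]
where $u,w_1,w_2\in W$ and $w',u'\notin X$ (possibly $w'=u'$). Since $G$ is simple, $w_1\neq w_2$.

Let $\phi$ be given by Lemma~\ref{lem:flow} for $W$, including property (c) for $w_1$ and $w_2$. The colors on $\partial(W)$ lie in $A$ and sum to zero, so they are the three colors of $A$. Renaming the generators $x,y$ of $A\cup\{0\}$ if necessary, we have
\[
\phi(ww_1)=x,\qquad \phi(ww_2)=y,\qquad \phi(uu')=x+y.
\]
By property (c), there are $b_1,b_2\in B$ with
\[
S_\phi(w_1)=\{x,\,b_1,\,b_1+x\},\qquad S_\phi(w_2)=\{y,\,b_2,\,b_2+y\}.
\]
The two colors of $B\setminus\{b_1,b_1+x\}$ have sum $x$, so they are not the pair $\{b_2,b_2+y\}$. Hence some color $t\in B$ appears at neither $w_1$ nor $w_2$.

Choose sets $S\supseteq S_c(w')$ and $T\supseteq S_c(u')$ of three colors each, and apply Lemma~\ref{lem:rename} with $\alpha=c(ww')$, $\beta=c(uu')$ and this $t$. Let $c'$ be the coloring that equals $\phi$ on the edges of $G[X]$ and $\pi\circ c$ on all other edges. We check that $c'$ is normal on $U$.

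\begin{itemize}
\item Every edge with an end in $U\setminus X$ is colored by $\pi\circ c$. So $c'$ is normal on $U\setminus X$.

\item We have $c'(uu')=x+y=\phi(uu')$, so $c'$ agrees with $\phi$ on every edge with an end in $W$. Thus $S_{c'}(v)=S_\phi(v)$ is a line for all $v\in W$, and $c'$ is normal on $W$.

\item We have $S_{c'}(w)=\{x,y,\gamma\}$, where $\gamma=c'(ww')\in\{x+y,t\}$. This set has three elements. It meets $S_{c'}(w_1)$ only in $x$ and $S_{c'}(w_2)$ only in $y$, so $ww_1$ and $ww_2$ are rich.

\item If $u'\in U$, then $S_{c'}(u')=\pi(T)$ is a line, as is $S_{c'}(u)$. So $uu'$ is poor or rich.

\item If $w'\in U$, then $S_{c'}(w')=\pi(S)$ contains $\gamma$, and contains both or neither of $x,y$. So $ww'$ is poor or rich.
\end{itemize}
This accounts for all vertices and edges of $G[U]$.
\end{proof}

Taking $U=V(G)$, we obtain the theorem of Mazzuoccolo and Mkrtchyan. It is sharp by Proposition~\ref{prop:sharp}.

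\begin{theorem}\label{thm:main}
Every simple cubic graph $G$ satisfies $\chi'_N(G)\leq7$.
\end{theorem}

\begin{remark}\label{rem:simple}
Simplicity is needed in the proof only to ensure that $w_1\neq w_2$, and it cannot be dropped. Suppose that a cubic multigraph contains a triangle $pqr$ whose edge $pq$ is doubled. In a normal edge-coloring, $p$ and $q$ would share two colors, and hence all three. Then the adjacent edges $pr$ and $qr$ would have the same color. So such a multigraph has no normal edge-coloring at all.
\end{remark}

\end{document}
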